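\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\bO}{\mathbf b\Omega}
\newcommand{\Bt}{\mathcal B_2}

\title[The Bergman projection with matrix weights]{A short proof of the matrix weighted estimate for the Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Huo and Wick that the Bergman projection $P$ of a simple pseudoconvex domain has norm at most $C\Bt(W)^2$ on $L^2(\Omega,W)$, where $\Bt(W)$ is the Bekoll\'e-Bonami constant of a $d\times d$ matrix weight $W$. The proof yields the stronger estimate
\[\|P\|_{L^2(\Omega,W)}\leq C_\Omega\sqrt d\,\Bt(W)^{3/2},\]
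and the same bound for the positive Bergman operator. Beyond the classical size estimate for the kernel, it uses only a covering by tents, a counting function, and the Cauchy-Schwarz inequality.

\medskip
\noindent{\bf AMS Classification Numbers}: 32A25, 32A36, 32A50, 42B20
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short proof of the matrix weighted $L^2$ inequality for the Bergman projection on a class of pseudoconvex domains of finite type.

Matrix weights were first studied for singular integrals. Treil and Volberg \cite{TV} identified the matrix $\mathcal A_2$ condition as the one that governs the Hilbert transform, and Christ and Goldberg \cite{CG} developed an approach through maximal functions. Nazarov, Petermichl, Treil, and Volberg \cite{NPTV} introduced convex body domination and combined it with the reverse H\"older inequality to bound Calder\'on-Zygmund operators by the power $3/2$ of the $\mathcal A_2$ constant. Domelevo, Petermichl, Treil, and Volberg \cite{DPTV} showed that this power cannot be lowered for the Hilbert transform.

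For a bounded domain $\Omega\subseteq\mathbb C^n$ with Bergman kernel $K_\Omega$ and Lebesgue measure $dV$, the Bergman projection and the positive Bergman operator are
\[Pf(z)=\int_\Omega K_\Omega(z;\bar w)f(w)\,dV(w),\qquad P^+f(z)=\int_\Omega |K_\Omega(z;\bar w)|f(w)\,dV(w).\]
We let them act on functions $f:\Omega\to\mathbb C^d$. By a matrix weight we mean a $d\times d$ matrix function $W$, positive definite almost everywhere, such that $W$ and $W^{-1}$ are integrable on $\Omega$. The norm of $L^2(\Omega,W)$ and the matrix $\Bt$ constant are given by
\[\|f\|^2_{L^2(\Omega,W)}=\int_\Omega|W^{1/2}f|^2\,dV,\qquad
\Bt(W)=\sup_{B\in\mathscr B}\big\|\langle W\rangle_B^{1/2}\langle W^{-1}\rangle_B^{1/2}\big\|^2.\]
Here $\langle W\rangle_B$ is the average of $W$ over $B$, and $\mathscr B$ consists of $\Omega$ and the boundary tents of Section 2.2. We call $W$ a matrix $\Bt$ weight if $\Bt(W)<\infty$.

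For $d=1$ this condition goes back to Bekoll\'e and Bonami \cite{BB}. The sharp scalar bound is linear in $\Bt(W)$. It was proved by Pott and Reguera \cite{PR} on the half plane, by Rahm, Tchoundja, and Wick \cite{RTW} on the ball, and by Huo, Wagner, and Wick \cite{HWW2} on the domains below. The matrix case is harder, in part because $\Bt$ weights need not satisfy a reverse H\"older inequality. Aleman and Constantin \cite{AC} obtained the bound $\Bt(W)^{5/2}$ on the disc, even for operator weights. Huo and Wick \cite{HW} then treated the \emph{simple domains} of McNeal \cite{McN03}, that is, the smoothly bounded pseudoconvex domains that are
\begin{itemize}
\item strictly pseudoconvex,
\item of finite type in $\mathbb C^2$,
\item convex and of finite type, or
\item decoupled and of finite type.
\end{itemize}

\begin{thm}[{Huo-Wick \cite[Theorem 1.2]{HW}}]\label{thm:HW}
If $W$ is a $d\times d$ matrix $\Bt$ weight on a simple domain $\Omega$, then $\|P\|_{L^2(\Omega,W)}\leq C\Bt(W)^2$, with $C$ depending only on $\Omega$ and $d$.
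\end{thm}

Their proof uses adjacent dyadic systems and convex body domination. It replaces $W$ by step weights, proves a reverse H\"older inequality for these by a corona decomposition, and returns to $W$ by subharmonicity and duality. The simplest earlier argument that we know is due to Limani and Pott \cite{LP}, who obtained the exponent $3/2$ for $P$ and $P^+$ on the half plane and anticipated extensions to other domains. They also use dyadic grids and convex body domination. They then split the resulting sparse operators into generations and sum these with the Cotlar-Stein lemma.

We prove the following result. It contains Theorem \ref{thm:HW}, since $\Bt(W)\geq1$.

\begin{thm}\label{thm:main}
Let $W$ be a $d\times d$ matrix $\Bt$ weight on a simple domain $\Omega$. For all $f\in L^2(\Omega,W)$ and $g\in L^2(\Omega,W^{-1})$,
\begin{multline}\label{eq:main}
\int_\Omega\int_\Omega|K_\Omega(z;\bar w)|\,|\langle f(w),g(z)\rangle|\,dV(w)\,dV(z)\\
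\leq C_\Omega\sqrt d\,\Bt(W)^{3/2}\|f\|_{L^2(\Omega,W)}\|g\|_{L^2(\Omega,W^{-1})},
\end{multline}
where $C_\Omega$ depends only on $\Omega$. Consequently, $P$ and $P^+$ have norm at most $C_\Omega\sqrt d\,\Bt(W)^{3/2}$ on $L^2(\Omega,W)$.
\end{thm}

The estimate for $P^+$ on these domains was left open in \cite[Section 6]{HW}.

The proof runs as follows. We dominate $|K_\Omega|$ by a sum of averaging kernels over tents $T_0,T_1,\dots$, listed by nonincreasing radius. Let $N_i(z)$ count the tents $T_j$ with $j\geq i$ that contain $z$, and put $h_i=\Lambda+N_i^2/\Lambda$ with $\Lambda\approx\Bt(W)$. These scalar functions have two properties (Lemma \ref{lem:h}):
\begin{enumerate}
\item the functions $1_{T_i}/h_i$ sum to at most $2$;
\item the integral of $h_iW^{\pm1}$ over $T_i$ is at most $3\Lambda$ times that of $W^{\pm1}$ over a fixed dilate of $T_i$.
\end{enumerate}
We apply the Cauchy-Schwarz inequality on $T_i\times T_i$ with the factor $h_i(z)h_i(w)$. Property (2) bounds each term, and property (1) sums the terms. No dyadic system, convex body, maximal function, reverse H\"older inequality, or almost orthogonality is needed, and no weighted inequality is quoted.

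Several ingredients are familiar. The kernel domination is a non-dyadic form of the one in \cite{PR,RTW,HWW2}. Lemma \ref{lem:portion} is a standard property of $\mathcal A_2$ type weights, and its scalar version is also a key step in \cite{LP}. The packing inequality \eqref{eq:pack} is well known for scalar weights (see \cite[Lemma 2.2]{CNSW}), and iterating it is the usual proof of a John-Nirenberg inequality for Carleson families. Passing to the scalar function $\|W^{1/2}(z)W^{-1/2}(w)\|$ follows \cite{CG,Rou}, and the last step is a variant of the Schur test used in \cite{FR}. What we believe to be new is the use of the functions $h_i$ in that step.

Section 2 records the classical facts about $\Omega$ and $K_\Omega$ that we need. Section 3 selects the tents, Section 4 studies the functions $h_i$, and Section 5 proves Theorem \ref{thm:main}. Section 6 contains two remarks.

We write $|E|$ for the volume of a set, $|v|$ for the length of a vector, and $\|X\|$ for the operator norm of a matrix. Inequalities between Hermitian matrices are inequalities of quadratic forms. We often omit $dV$ from integrals. The constants implicit in $\lesssim$ and $\approx$ depend only on $\Omega$.

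\section{Preliminaries}
From now on $\Omega$ is a simple domain, $\mu$ is the surface measure on its boundary $\bO$, and $\delta(z)$ is the Euclidean distance from $z$ to $\bO$. The facts in this section involve no weights, and they are the only results that we quote.

\subsection{Balls on the boundary}
We use the geometry constructed by McNeal \cite{McN94a,McN03}; see \cite[Section 2]{HWW} and \cite[Section 2]{HWW2} for summaries. For $z\in\overline\Omega$ near $\bO$ and small $r>0$ there is a polydisc $D(z,r)$, in special holomorphic coordinates centered at $z$, with radii $\tau_1(z,r)=r$ and $\tau_j(z,r)\gtrsim r^{1/2}$ for $2\leq j\leq n$. On a neighborhood of $\bO$ in $\overline\Omega$ there is a quasi-metric $\varrho(z,w)$ that is locally comparable to $\inf\{r:w\in D(z,r)\}$. Set
\[\nu(z,r)=r^2\prod_{j=2}^n\tau_j(z,r)^2,\qquad B(p,r)=\{q\in\bO:\varrho(p,q)<r\}\quad(p\in\bO).\]
For points near the boundary and small radii,
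\begin{gather}
\varrho(z,w)\lesssim|z-w|,\label{eq:euclid}\\
\nu(z,r)\approx\nu(w,s)\quad\text{if } r\approx s\text{ and }\varrho(z,w)\lesssim r,\label{eq:doubling}\\
\mu(B(p,r))\approx\nu(p,r)/r\gtrsim r^n.\label{eq:area}
\end{gather}
By the quasi-triangle inequality, there is a constant $A\geq1$ such that
\begin{equation}\label{eq:engulf}
B(q,s)\subseteq B(p,Ar)\quad\text{whenever } s\leq r\text{ and }B(q,s)\cap B(p,r)\neq\emptyset.
\end{equation}
Nothing below changes if the balls are defined by a comparable quasi-metric on $\bO$.

\subsection{Tents and the matrix $\Bt$ constant}
Fix a small $\epsilon_0>0$. Each $z$ with $\delta(z)<\epsilon_0$ has a unique nearest point $\pi(z)\in\bO$.

\begin{de}
For $p\in\bO$ and $0<r\leq\epsilon_0$, the tent over $B(p,r)$ and its upper half are
\begin{align*}
B^\#(p,r)&=\{z\in\Omega:\delta(z)<r,\ \pi(z)\in B(p,r)\},\\
E(p,r)&=\{z\in B^\#(p,r):\delta(z)\geq r/2\}.
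\end{align*}
The collection $\mathscr B$ consists of $\Omega$ and all the tents $B^\#(p,r)$.
\end{de}

This is the collection used in \cite{HW}. Decreasing $\epsilon_0$ cannot increase $\Bt(W)$, so we may take $\epsilon_0$ as small as the geometry requires. In the coordinates $(\pi(z),\delta(z))$ we have $dV\approx d\mu\,d\delta$. Hence \eqref{eq:area} gives
\begin{equation}\label{eq:vol}
|E(p,r)|\approx|B^\#(p,r)|\approx\nu(p,r).
\end{equation}

\subsection{Estimates for the Bergman kernel}
\begin{thm}\label{thm:kernel}
For each sufficiently small $c>0$, the following hold for $z,w\in\Omega$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If $\delta(z)+\delta(w)+|z-w|<c$, then
\[|K_\Omega(z;\bar w)|\lesssim\nu(z,t)^{-1},\qquad\text{where } t=\delta(z)+\delta(w)+\varrho(z,w).\]
\item $K_\Omega$ is bounded on the set where $\delta(z)+\delta(w)+|z-w|\geq c$.
\end{enumerate}
\end{thm}

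Part (1) is the size estimate of \cite{McN89,NRSW,McN91,McN94b,McN03}. It is stated there near a given boundary point, and a uniform $c$ exists because $\bO$ is compact. Part (2) holds because $K_\Omega$ extends smoothly to $\overline\Omega\times\overline\Omega$ off the boundary diagonal. This is Kerzman's theorem \cite{Ker}, in the form given for domains of finite type by Bell \cite{Bell} and Boas \cite{Boas}.

\section{Domination by a sequence of tents}
\begin{lem}\label{lem:tents}
There are sets $E_i\subseteq T_i\subseteq T_i^*$, $i=0,1,2,\dots$, with $T_i^*\in\mathscr B$, and a constant $M$ depending only on $\Omega$, such that:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item the sets $E_i$ are pairwise disjoint, and $|T_i^*|\leq M|E_i|$;
\item if $j\geq i$ and $T_j\cap T_i\neq\emptyset$, then $T_j\subseteq T_i^*$;
\item each point of $\Omega$ lies in only finitely many $T_i$;
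\item for all $z,w\in\Omega$,
\[|K_\Omega(z;\bar w)|\lesssim\sum_{i}\frac{1_{T_i}(z)1_{T_i}(w)}{|T_i^*|}.\]
\end{enumerate}
\end{lem}

\begin{proof}
For $k\geq0$ let $r_k=2^{-k}A^{-2}\epsilon_0$, and choose a maximal set $X_k\subseteq\bO$ such that the balls $B(p,r_k)$, $p\in X_k$, are pairwise disjoint. Each $X_k$ is finite by \eqref{eq:area}. Put $E_0=\{z\in\Omega:\delta(z)\geq r_0\}$ and $T_0=T_0^*=\Omega$. Number the pairs $(k,p)$ with $p\in X_k$ by $i=1,2,\dots$ in order of nondecreasing $k$, and put
\[E_i=E(p,r_k),\qquad T_i=B^\#(p,Ar_k),\qquad T_i^*=B^\#(p,A^2r_k).\]

Two different sets $E_i$ lie either in disjoint ranges of $\delta$ or over disjoint balls. Together with \eqref{eq:doubling} and \eqref{eq:vol}, this gives (1). Property (2) is trivial for $i=0$ and follows from \eqref{eq:engulf} for $i\geq1$. Property (3) holds because $z\in B^\#(p,Ar_k)$ forces $Ar_k>\delta(z)$.

For (4), fix a small $c$ in Theorem \ref{thm:kernel}. The term $i=0$ takes care of the pairs $(z,w)$ in part (2) of that theorem. For the remaining pairs, \eqref{eq:euclid} gives $t\lesssim c$ and
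\[\varrho(\pi(z),\pi(w))\lesssim\varrho(\pi(z),z)+\varrho(z,w)+\varrho(w,\pi(w))\lesssim t.\]
If $c$ is small enough, there is therefore a $k\geq0$ with $r_k\approx t$ and $z,w\in B^\#(\pi(z),r_k)$. By maximality, $B(\pi(z),r_k)$ meets $B(p,r_k)$ for some $p\in X_k$. Let $i$ be the index of $(k,p)$. Then $z,w\in T_i$ by \eqref{eq:engulf}. Since $\varrho(z,p)\lesssim t$, we have $|T_i^*|\approx\nu(z,t)$ by \eqref{eq:doubling} and \eqref{eq:vol}. Thus $|K_\Omega(z;\bar w)|\lesssim|T_i^*|^{-1}$.
\end{proof}

\section{A counting function and its properties}
Fix a matrix $\Bt$ weight $W$. A matrix and its adjoint have the same norm, so $\Bt(W^{-1})=\Bt(W)$.

\begin{de}
With $T_i$ and $M$ as in Lemma \ref{lem:tents}, set
\[\Lambda=M^2\Bt(W),\qquad N_i=\sum_{j\geq i}1_{T_j},\qquad h_i=\Lambda+\frac{N_i^2}{\Lambda}.\]
\end{de}

To integrate $h_i$ against $W$, we compare the mass of a tent with that of a subset.

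\begin{lem}\label{lem:portion}
If $B\in\mathscr B$ and $E\subseteq B$ has positive measure, then
\[\int_BW\leq\Bt(W)\frac{|B|^2}{|E|^2}\int_EW.\]
In particular, taking $E=B$ shows that $\Bt(W)\geq1$.
\end{lem}

\begin{proof}
Given a nonzero $v\in\mathbb C^d$, put $u=\langle W\rangle_Bv$ and $a=\langle u,v\rangle=|\langle W\rangle_B^{1/2}v|^2>0$. Then
\[\int_B|W^{-1/2}u|^2=|B|\,\big|\langle W^{-1}\rangle_B^{1/2}\langle W\rangle_B^{1/2}\langle W\rangle_B^{1/2}v\big|^2\leq\Bt(W)|B|\,a.\]
By the Cauchy-Schwarz inequality,
\[|E|^2a^2=\Big(\int_E\langle W^{-1/2}u,W^{1/2}v\rangle\Big)^2\leq\Bt(W)|B|\,a\int_E\langle Wv,v\rangle.\]
Since $|B|\,a=\int_B\langle Wv,v\rangle$, the claim follows on multiplying by $|B|/(|E|^2a)$.
\end{proof}

\begin{lem}\label{lem:h}
The functions $h_i$ satisfy
\begin{equation}\label{eq:sum}
\sum_i\frac{1_{T_i}}{h_i}\leq2\quad\text{on }\Omega,
\end{equation}
and, for every $i$,
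\begin{equation}\label{eq:moment}
\int_{T_i}h_iW\leq3\Lambda\int_{T_i^*}W,\qquad\int_{T_i}h_iW^{-1}\leq3\Lambda\int_{T_i^*}W^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Fix $z\in\Omega$, and list the finitely many indices $i$ with $z\in T_i$ in decreasing order. At the $m$-th index we have $N_i(z)=m$. Hence
\[\sum_i\frac{1_{T_i}(z)}{h_i(z)}\leq\sum_{m=1}^\infty\frac{\Lambda}{\Lambda^2+m^2}\leq\int_0^\infty\frac{\Lambda\,dx}{\Lambda^2+x^2}<2.\]

Now let $J(i)=\{j\geq i:T_j\cap T_i\neq\emptyset\}$. By Lemma \ref{lem:tents}, the sets $E_j$ with $j\in J(i)$ are disjoint subsets of $T_i^*$. Applying Lemma \ref{lem:portion} to $E_j\subseteq T_j^*$ gives
\begin{equation}\label{eq:pack}
\sum_{j\in J(i)}\int_{T_j^*}W\leq\Lambda\sum_{j\in J(i)}\int_{E_j}W\leq\Lambda\int_{T_i^*}W.
\end{equation}
At each point of $T_i$,
\[N_i^2\leq2\sum_{j\geq i}\sum_{l\geq j}1_{T_j}1_{T_l}\leq2\sum_{j\in J(i)}\sum_{l\in J(j)}1_{T_l}.\]
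We integrate this against $W$ and use \eqref{eq:pack} twice:
\[\int_{T_i}N_i^2W\leq2\sum_{j\in J(i)}\sum_{l\in J(j)}\int_{T_l^*}W\leq2\Lambda\sum_{j\in J(i)}\int_{T_j^*}W\leq2\Lambda^2\int_{T_i^*}W.\]
Since $h_i=\Lambda+N_i^2/\Lambda$, the first inequality in \eqref{eq:moment} follows. The second is the first one applied to $W^{-1}$, which has the same $\Lambda$ and the same $h_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Put $F=|W^{1/2}f|$ and $G=|W^{-1/2}g|$. These are scalar functions in $L^2(\Omega)$, with norms $\|f\|_{L^2(\Omega,W)}$ and $\|g\|_{L^2(\Omega,W^{-1})}$. The operator norm is at most the Hilbert-Schmidt norm, so
\begin{align*}
|\langle f(w),g(z)\rangle|&\leq\|W^{1/2}(z)W^{-1/2}(w)\|\,F(w)G(z)\\
&\leq\Big(h_i(z)h_i(w)\tr\big[W(z)W^{-1}(w)\big]\Big)^{1/2}\,\frac{F(w)}{h_i(w)^{1/2}}\,\frac{G(z)}{h_i(z)^{1/2}}.
\end{align*}
For positive semidefinite matrices $X$ and $Y$, the quantity $\tr[XY]$ is nondecreasing in each of them and is at most $d\,\|X^{1/2}Y^{1/2}\|^2$. Hence \eqref{eq:moment} gives
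\begin{align*}
\iint_{T_i\times T_i}h_i(z)h_i(w)\tr\big[W(z)W^{-1}(w)\big]
&=\tr\Big[\Big(\int_{T_i}h_iW\Big)\Big(\int_{T_i}h_iW^{-1}\Big)\Big]\\
&\leq9\Lambda^2|T_i^*|^2\tr\big[\langle W\rangle_{T_i^*}\langle W^{-1}\rangle_{T_i^*}\big]\\
&\leq9\Lambda^2|T_i^*|^2\,d\,\Bt(W).
\end{align*}
By the Cauchy-Schwarz inequality on $T_i\times T_i$,
\[\frac1{|T_i^*|}\iint_{T_i\times T_i}|\langle f(w),g(z)\rangle|\leq3\Lambda\sqrt{d\,\Bt(W)}\,\Big(\int_{T_i}\frac{F^2}{h_i}\Big)^{1/2}\Big(\int_{T_i}\frac{G^2}{h_i}\Big)^{1/2}.\]
We sum over $i$, apply the Cauchy-Schwarz inequality to the sum, and use \eqref{eq:sum}. Since $\Lambda=M^2\Bt(W)$, the result is
\begin{equation}\label{eq:form}
\sum_i\frac1{|T_i^*|}\iint_{T_i\times T_i}|\langle f(w),g(z)\rangle|\leq6M^2\sqrt d\,\Bt(W)^{3/2}\|F\|_{L^2(\Omega)}\|G\|_{L^2(\Omega)}.
\end{equation}
Together with Lemma \ref{lem:tents}(4), this proves \eqref{eq:main}.

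It remains to pass to the operators. Since $|f|\leq\|W^{-1}\|^{1/2}F$, the function $f$ is integrable. By Theorem \ref{thm:kernel}(2), $K_\Omega(z;\cdot)$ is bounded for each $z\in\Omega$. So the integrals defining $Pf(z)$ and $P^+f(z)$ converge absolutely. Taking $g=W^{1/2}u$ in \eqref{eq:main}, we obtain for $S=P$ and for $S=P^+$
\[\int_\Omega|\langle W^{1/2}Sf,u\rangle|\leq C_\Omega\sqrt d\,\Bt(W)^{3/2}\|f\|_{L^2(\Omega,W)}\|u\|_{L^2(\Omega,\mathbb C^d)}.\]
The supremum over all $u$ of norm one gives the stated operator bounds. \qed

\section{Remarks}
\paragraph{1} The proof of \eqref{eq:form} uses only properties (1)--(3) of Lemma \ref{lem:tents} and the $\Bt$ condition on the sets $T_i^*$. Any finite sparse family of dyadic cubes has these three properties, if it is listed by nonincreasing side length and $T_i^*=T_i$. So the argument also applies in the setting of \cite{LP}.

For the rank one kernels considered there, the trace can be avoided. Let $\varphi_i,\psi_i$ be scalar functions of modulus at most $1$, and put $Y_i=\int_{T_i^*}W^{-1}$ and $Z_i=\int_{T_i^*}W$. For a unit vector $e$, the Cauchy-Schwarz inequality and \eqref{eq:moment} give
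\[\Big|\Big\langle Y_i^{-1/2}\int_{T_i}\varphi_if,\,e\Big\rangle\Big|^2\leq\Big(\int_{T_i}F\,|W^{-1/2}Y_i^{-1/2}e|\Big)^2\leq3\Lambda\int_{T_i}\frac{F^2}{h_i}.\]
The same bound holds for $Z_i^{-1/2}\int_{T_i}\psi_ig$ with $G$ in place of $F$. Since $\|Z_i^{1/2}Y_i^{1/2}\|\leq\Bt(W)^{1/2}|T_i^*|$, summing with \eqref{eq:sum} yields
\[\sum_i\frac1{|T_i^*|}\Big|\Big\langle\int_{T_i}\varphi_if,\int_{T_i}\psi_ig\Big\rangle\Big|\leq6M^2\Bt(W)^{3/2}\|F\|_{L^2}\|G\|_{L^2}.\]
This is the dimension-free upper bound of \cite[Theorem 2.1]{LP}, obtained without the Cotlar-Stein lemma.

\medskip
\paragraph{2} We do not claim that the exponent in Theorem \ref{thm:main} is sharp. For $d=1$ the best exponent is $1$ \cite{PR,HWW2}, while for the Hilbert transform with matrix weights it is $3/2$ \cite{DPTV}. We do not know the best exponent for $P$ when $d\geq2$.

\end{document}
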